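\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HF}{\mathsf{HF}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ann}{\operatorname{Ann}}

\title{On the Gibbs states of the antiferroelectric six-vertex model:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glazman and Peled proved that the six-vertex height function is localized when $a+b<c$, classified its extremal periodic Gibbs states in that regime, and showed that it delocalizes logarithmically when $a+b=c$. We give a shorter proof of these results, for all such $a,b,c$ at once.

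The idea is to assign heights to the vertices of the lattice as well as to its faces. This turns the Baxter--Kelland--Wu coupling into a single Lipschitz function with one-site weights, for which monotonicity is automatic. A dichotomy for one level set of this function classifies the Gibbs states, and convergence under flat boundary conditions follows from the classification. Neither $\mathbb{T}$-circuits nor modified boundary weights are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

In the six-vertex model each edge of the square lattice carries an arrow, and exactly two arrows point into each vertex. When the weights are invariant under reversal of the arrows, the model has three parameters $a,b,c>0$. The exact solution indicates that its phase is determined by
\[
\Delta=\frac{a^2+b^2-c^2}{2ab};
\]
see \cite[Chapter 8]{Bax82}. The arrows form the gradient of an integer-valued height function on the faces. We consider the antiferroelectric phase $a+b<c$ (that is, $\Delta<-1$) and its boundary $a+b=c$. The main results of Glazman and Peled \cite{GP23} are as follows.
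\begin{itemize}
\item Under flat boundary conditions, the variance of the height is bounded when $a+b<c$ and logarithmic when $a+b=c$.
\item When $a+b<c$, the measures with boundary values $n,n+1$ converge along every exhaustion of the plane. The limits are precisely the extremal periodic Gibbs states, and in the $n$-th of them the clusters of other heights have exponential tails. When $a+b=c$, there is no extremal periodic Gibbs state.
\end{itemize}

Their proof uses the Baxter--Kelland--Wu (BKW) coupling \cite{BKW76} with the critical random-cluster model, and introduces modified boundary weights for the purpose. It produces one limit along even domains and another along odd domains. The main difficulty is to show that these coincide. This is done by finding circuits in an auxiliary triangular lattice ($\mathbb{T}$-circuits) and coupling two height functions inside them. A further percolation argument then gives the classification. We know of no other proof of the convergence and classification when $a+b<c$.

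Here the classification comes first, and the equality of the two limits is a three-line consequence. What makes this possible is that the height function and the random-cluster configuration, suitably encoded, are \emph{jointly} monotone. Localization, convergence and classification for $a+b<c$ then require only correlation inequalities, textbook properties of the random-cluster model, and the uniqueness and non-coexistence theorems of planar percolation.

Like \cite{GP23}, we also quote two estimates for the critical random-cluster model \cite{DST17,DGHMT21,DLM18}. Exponential decay for $q>4$ is used only for the tail bound \eqref{eq:tail}, and box-crossing estimates for $q=4$ only when $a+b=c$. All the external results on percolation are stated in Section~\ref{sec:input}. No result of \cite{GP23} is assumed.

Several of our ideas come from earlier work. The joint law of heights and edges, and the plan of squeezing the flat measure between two random-cluster constructions, are those of \cite{GP23}. Ray and Spinka \cite{RS20} played the two versions of the coupling against each other to prove discontinuity for $q>4$. D'Alimonte \cite{DAl26} recently combined the convergence theorem with a reversal identity to find the exact law of the height at a face when $a=b$. Our identity \eqref{eq:exp} is a summed form of his. He also points out that the coupling gives uniform exponential tails for the height, and that exponential decay of connectivities can be avoided in constructing the limit. Applying non-coexistence to level sets goes back to Sheffield \cite{She05}. It was developed in \cite{CPST21,Lam22}, from which we take the use of a cone to obtain finite energy. Auxiliary variables with a joint FKG property appear, in other forms, in \cite{Lam22,GL23}. We have not found the product form \eqref{eq:P} of the BKW coupling in the literature.

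\section{Results}

We draw the square lattice so that its faces are centered at the integer points, and name each face by its center. The face $(i,j)$ is \emph{even} or \emph{odd} according to the parity of $i+j$. We write $|\cdot|$ for the $\ell^1$ norm and $\e=(1,0)$. Faces at distance one are \emph{neighbors}. A \emph{domain} is the closed region bounded by a simple cycle of the lattice, and we identify it with the set of faces and vertices it contains. The faces with $|u|\le N-1$ form the domain $\Lambda_N$. A measure is \emph{periodic} if it is invariant under the translations that preserve parity. Stochastic domination is denoted by $\preceq$.

\subsection{Height function representation}

A \emph{height function} is an integer-valued function $h$ on the faces which has the parity of the face and changes by exactly one between neighbors. The four faces at a vertex $v$ form two diagonal pairs, and $h$ is constant on at least one of them. We call the two diagonal directions the \emph{$a$-diagonal} and the \emph{$b$-diagonal}. The weight $W_v(h)$ is $a$ if $h$ is constant only on the $a$-diagonal at $v$, is $b$ if it is constant only on the $b$-diagonal, and is $c$ if it is constant on both.

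For a domain $\D$ and a height function $t$, the measure $\HF_\D^t$ is carried by the height functions equal to $t$ outside $\D$ and is proportional to $\prod_{v\in\D}W_v(h)$. We write $\HF_\D^{n,n+1}$ when $t$ takes only the values $n$ and $n+1$. A \emph{Gibbs state} is a measure whose conditional law in each domain $\D$, given the heights outside, is $\HF_\D^h$. It is \emph{extremal} if its tail $\sigma$-algebra is trivial.

Throughout, $a+b\le c$, and $\lambda\ge0$ is defined by $\cosh\lambda=-\Delta$. Thus $\lambda=0$ exactly when $a+b=c$. Constants depend only on $a,b,c$.

\begin{theorem}[Fluctuations]\label{thm:var}
Let $h$ have law $\HF_\D^{0,1}$, let $u$ be a face of $\D$, and let $d$ be its distance to the faces outside $\D$.

1) If $a+b<c$, then for every $k\ge0$ each of the events $h(u)\le-k$ and $h(u)\ge k+1$ has probability at most $e^{-2\lambda k}$. In particular, $\Var h(u)$ is bounded uniformly in $\D$ and $u$.

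2) If $a+b=c$, there are $c_1,C_1>0$ such that $c_1\log d\le\Var h(u)\le C_1\log(1+d)$.
\end{theorem}

\begin{theorem}[Gibbs states]\label{thm:gibbs}
1) Let $a+b<c$. For each $n\in\Z$ there is a Gibbs state $\HF^{n,n+1}$ such that $\HF_{\D_k}^{n,n+1}\to\HF^{n,n+1}$ whenever the domains $\D_k$ increase to the whole plane. The extremal periodic Gibbs states are exactly the measures $\HF^{n,n+1}$, $n\in\Z$. They have the following properties.
\begin{itemize}
\item There are $M,\kappa>0$ such that, for all $N$,
\begin{equation}\label{eq:tail}
\HF^{n,n+1}\left(\begin{array}{c}\text{some sequence of faces with steps of length at most $2$ and}\\ \text{heights outside $\{n,n+1\}$ leads from $(0,0)$ to $\partial\Lambda_N$}\end{array}\right)\le Me^{-\kappa N}.
\end{equation}
\item $\HF^{n,n+1}$ is invariant under $h(i,j)\mapsto2n+1-h(i-1,j)$, and the expectation of $h(0,0)+h(1,0)$ is $2n+1$. The map $h(i,j)\mapsto2n+1-h(1-i,j)$ sends $\HF^{n,n+1}$ to the corresponding state with $a$ and $b$ exchanged, and so preserves it when $a=b$.
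\item $\HF^{n,n+1}$ is positively associated, and $\HF^{m,m+1}\prec\HF^{n,n+1}$ for $m<n$.
\end{itemize}

2) Let $a+b=c$. Then no Gibbs state is both extremal and periodic.
\end{theorem}

\begin{remark}
These are Theorems 1 and 2 of \cite{GP23} (in the arXiv numbering), with two corrections of wording. The upper bound in Theorem~\ref{thm:var} has $1+d$ in place of $d$, which matters only when $d=1$. Also, the symmetry is stated in \cite{GP23} with the reflection $i\mapsto1-i$. That reflection exchanges the two diagonals, so for $a\ne b$ it has to be replaced by the translation, as it is in the proof given there.
\end{remark}

\subsection{Overview of the proofs}

We extend $h$ to a function $H$ on faces and vertices. Summing over the values at the vertices gives back the six-vertex model (Section~\ref{sec:fkg}). The parities of those values form a random-cluster configuration, and given this configuration the heights are sums of independent signs (Section~\ref{sec:coupling}). When $\lambda>0$ this construction has an infinite-volume limit $\nu$. Define
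\[
(\tau h)(x)=h(x-\e)+1,\qquad(\rho h)(x)=1-h(x-\e).
\]
Both maps preserve the weights, up to translation. The first preserves the order and the second reverses it.

Monotonicity places every limit of $\HF_\D^{0,1}$ between $\nu$ and $\rho\nu$. Non-coexistence, applied to the vertices where $H>n$, shows that an extremal periodic state lies either below $\tau^n\nu$ or above $\tau^{n+1}\nu$. As this holds for every $n$, the state is one of the $\tau^n\nu$. In particular $\rho\nu$ is of this form, and a comparison of mean heights gives $\rho\nu=\nu$.

\section{FKG for extended heights}\label{sec:fkg}

A \emph{site} is a face or a vertex, and a face is \emph{adjacent} to its four corners. An \emph{extended height function} is an integer-valued function $H$ on the sites such that
\begin{itemize}
\item $H(f)$ has the parity of $f$, for every face $f$;
\item $|H(f)-H(v)|\le1$ whenever $v$ is a corner of $f$.
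\end{itemize}
Its restriction $h$ to the faces is a height function. At a vertex $v$, the two faces with the parity of $H(v)$ must both have height $H(v)$. So, given $h$, choosing $H(v)$ amounts to choosing a diagonal at $v$ on which $h$ is constant. Let $w_v(k)=a$ if the faces on the $a$-diagonal at $v$ have the parity of $k$, and $w_v(k)=b$ otherwise.

For a finite set of sites $S$ and an extended height function $T$, let $\PP_S^T$ be the probability measure on extended height functions equal to $T$ outside $S$ given by
\begin{equation}\label{eq:P}
\PP_S^T(H)\ \propto\ \prod_{\text{faces }f\in S}e^{\lambda H(f)}\prod_{\text{vertices }v\in S}w_v(H(v))\,e^{-\lambda H(v)}.
\end{equation}
These measures are consistent under conditioning. The law on $S$ depends on $T$ only through the \emph{boundary} of $S$, that is, the sites outside $S$ adjacent to $S$. The map $\tau$ acts on extended height functions by the same formula and preserves this family of measures.

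\begin{lemma}[Monotonicity]\label{lem:mono}
$\PP_S^T$ is positively associated. If $T\le T'$ on the boundary of $S$, then $\PP_S^T\preceq\PP_S^{T'}$ on $S$.
\end{lemma}

\begin{proof}
Extended height functions are closed under pointwise minimum and maximum. Replacing $T$ by $T\wedge T'$, we may assume that $T\le T'$ everywhere. If $H$ and $H'$ have boundary conditions $T$ and $T'$, then so do $H\wedge H'$ and $H\vee H'$, respectively. Since the weight is a product over sites,
\[
\PP_S^T(H\wedge H')\,\PP_S^{T'}(H\vee H')=\PP_S^T(H)\,\PP_S^{T'}(H').
\]
This is Holley's condition, and for $T=T'$ it is the FKG lattice condition. The claims follow from \cite{Hol74,FKG71}; see \cite{AD78} for a version that allows zero weights.
\end{proof}

\begin{lemma}[Projection]\label{lem:proj}
Let $\D$ be a domain and let $t$ be the restriction of $T$ to the faces. Under $\PP_\D^T$, the function $h$ has law $\HF_\D^t$. Given $h$, the variables $H(v)$, $v\in\D$, are independent, and each allowed value $k$ has probability proportional to $w_v(k)e^{-\lambda k}$.
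\end{lemma}

\begin{proof}
The second claim is clear from \eqref{eq:P}. For the first, choose $y\ge0$ with $\sqrt{a^2+y^2}+\sqrt{b^2+y^2}=c$, and define $\alpha,\beta\ge0$ by $a\sinh\alpha=b\sinh\beta=y$. Then
\[
ae^{\alpha}+be^{-\beta}=c=ae^{-\alpha}+be^{\beta}.
\]
Multiplying these two expressions gives $c^2=a^2+b^2+2ab\cosh(\alpha+\beta)$, so $\alpha+\beta=\lambda$. Let $h_a$ and $h_b$ be the averages of $h$ over the two diagonals at $v$. We claim that
\[
\sum_{k\text{ allowed}}w_v(k)e^{-\lambda k}=W_v(h)\,e^{-\beta h_a-\alpha h_b}.
\]
If $h$ is constant on just one diagonal, there is one term, and $k=h_a=h_b$. Otherwise $h_b-h_a=\pm1$, and the sum is $ae^{-\lambda h_a}+be^{-\lambda h_b}=(ae^{\pm\alpha}+be^{\mp\beta})e^{-\beta h_a-\alpha h_b}$, as claimed.

Now multiply over $v\in\D$. A face $f\in\D$ lies on the $a$-diagonal at two of its corners and on the $b$-diagonal at the other two. It therefore collects the factor $e^{-\lambda h(f)}$, which cancels its own factor in \eqref{eq:P}. Faces outside $\D$ contribute a constant.
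\end{proof}

Given a Gibbs state, sample $H(v)$ at all vertices by the rule of Lemma~\ref{lem:proj}. The resulting measure has conditional law $\PP_S^H$ in every domain $S$, hence in every finite set $S$. Conversely, every measure with these conditional laws arises in this way. From now on we regard Gibbs states as measures on extended height functions.

\begin{corollary}\label{cor:extremal}
Under an extremal Gibbs state $\mu$, the function $H$ is tail trivial and positively associated.
\end{corollary}

\begin{proof}
Let $X$ be a bounded local function of $H$. The boundary of $\Lambda_N$ consists of faces, so $\PP_{\Lambda_N}^H[X]$ is a function of $h$ outside $\Lambda_N$ for large $N$. By backward martingale convergence and the tail triviality of $h$, it tends to $\mu[X]$ almost surely. This gives tail triviality of $H$, and exhibits $\mu$ as a limit of positively associated measures.
\end{proof}

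\section{Coupling with the random-cluster model}\label{sec:coupling}

Joined along diagonals, the odd faces form a square lattice $\LL$, and the even faces form its dual. One edge of $\LL$ passes through each vertex $v$, and we identify that edge with $v$.

Let $A$ be a finite set of odd faces. Write $E(A)$ for the set of edges with both endpoints in $A$, and $\partial A$ for the set of edges with exactly one. Let $S(A)$ consist of $A$, of $E(A)$, and of the even faces whose four neighbors are all in $A$. Let $g$ equal $1$ on the odd faces and $0$ on all other sites, and put
\[
\nu_A=\PP_{S(A)}^{\,g}.
\]
We call $A$ \emph{filled} if no circuit of $\LL$ within $A$ surrounds an odd face outside $A$.

\begin{lemma}\label{lem:compare}
If $T\le0$ on $\partial A$, then $\PP_{S(A)}^T\preceq\nu_A$ on $S(A)$. If $T\ge0$ on $\partial A$, the reverse inequality holds.
\end{lemma}

\begin{proof}
The boundary of $S(A)$ consists of $\partial A$ and of some even faces that have neighbors both in and outside $A$. Such a face $f$ has a corner $v\in\partial A$. As $T(f)$ is even and within $1$ of $T(v)$, it satisfies the same inequality as $T(v)$. Apply Lemma~\ref{lem:mono}.
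\end{proof}

The free random-cluster measure on configurations $\eta\subset E(A)$ is
\[
\phi_A(\eta)\ \propto\ q^{k(\eta)}\prod_{v\in\eta}y_v,\qquad\text{where}\quad\sqrt q=2\cosh\lambda,\quad y_v=\sqrt q\,\frac{w_v(1)}{w_v(0)},
\]
and $k(\eta)$ is the number of components of the graph $(A,\eta)$. Edges outside $E(A)$ are closed. The weights $y_v$ in the two lattice directions are $\sqrt q\,a/b$ and $\sqrt q\,b/a$. Their product is $q$, which is the self-duality condition.

A \emph{cluster} of a configuration $\eta$ on $\LL$ is a component of $\eta$ (a \emph{primal} cluster) or of its dual $\eta^*$. Counting both faces and edges as members, the clusters partition the sites. A finite cluster \emph{encloses} the sites it contains or surrounds. Let $\ell(x)$ be the number of finite clusters enclosing $x$.

Call $\eta$ \emph{tame} if its primal clusters are finite and each site is enclosed by finitely many of them. Every finite $\eta$ is tame. By planar duality, a tame configuration has exactly one infinite cluster, which is dual, and its clusters form a tree rooted there. Two clusters are joined in the tree when they contain neighboring faces, and a finite cluster has one child in each of the bounded regions that it cuts out of the plane. Given a tame $\eta$, take independent signs $\eps_C$, one for each finite cluster, and set
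\begin{equation}\label{eq:rule}
H(x)=\sum_{C\text{ encloses }x}\eps_C,\qquad\text{where }\eps_C=\pm1\text{ with probability }e^{\pm\lambda}/\sqrt q.
\end{equation}

\begin{proposition}[BKW coupling]\label{prop:bkw}
Let $A$ be filled and let $\eta$ have law $\phi_A$. Define $H$ by \eqref{eq:rule}, except that the isolated odd faces outside $A$ receive the sign $+1$. Then $H$ has law $\nu_A$.
\end{proposition}

\begin{proof}
Let $\eta\subset E(A)$. Since $A$ is filled, no site outside $S(A)$ is surrounded by an open circuit. So the even faces and the edges outside $S(A)$ belong to the root, and the odd faces outside $A$ are isolated children of the root. Let $\mathcal C$ be the family of all other finite clusters. They are contained in $S(A)$.

For $H$ in the support of $\nu_A$, put $\eta=\{v:H(v)\text{ is odd}\}$. Then $H$ is constant on each cluster and vanishes on the root. For $C\in\mathcal C$, let $\eps_C=H(C)-H(\text{parent of }C)\in\{\pm1\}$. The map $H\mapsto(\eta,\eps)$ is a bijection onto the pairs with $\eta\subset E(A)$ and $\eps\in\{\pm1\}^{\mathcal C}$, and its inverse is given by \eqref{eq:rule}.

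By Euler's formula, the number of faces in $C$ minus the number of vertices (that is, edges) in $C$ equals one minus the number of children of $C$. Hence
\[
\sum_{f\in S(A)}H(f)-\sum_{v\in S(A)}H(v)=\sum_{C\in\mathcal C}H(C)\bigl(1-\#\{\text{children of }C\}\bigr)=\sum_{C\in\mathcal C}\eps_C.
\]
The weight \eqref{eq:P} is thus proportional to $\prod_{v\in\eta}\frac{w_v(1)}{w_v(0)}\prod_{C\in\mathcal C}e^{\lambda\eps_C}$. Given $\eta$, the signs are therefore independent with the stated law, and summing over them gives the factor $\sqrt q^{\,|\mathcal C|}$. Finally, there are $|\eta|-|A|+k(\eta)$ finite dual clusters, so $|\mathcal C|=2k(\eta)+|\eta|-|A|$, and $\eta$ has law $\phi_A$.
\end{proof}

\begin{corollary}\label{cor:sandwich}
Let $A$ and $A'$ be the sets of odd faces of the domains $\D$ and $\D-\e$. These sets are filled and, as laws of $h$,
\begin{equation}\label{eq:sandwich}
\nu_A\preceq\HF_\D^{0,1}\preceq\rho\nu_{A'}.
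\end{equation}
\end{corollary}

\begin{proof}
Since $\D$ is simply connected, $A$ is filled and $S(A)\subset\D$. Let $H$ have law $\PP_\D^g$. The odd faces outside $A$ have height $1$, so $H\ge0$ on $\partial A$ and $H\ge g$ on every face outside $S(A)$. Conditioning on $H$ outside $S(A)$ and applying Lemma~\ref{lem:compare} gives the first inequality. The second follows from the first, because $\rho$ reverses the order and maps $\HF_{\D-\e}^{0,1}$ to $\HF_\D^{0,1}$.
\end{proof}

\section{Input from percolation and the random-cluster model}\label{sec:input}

A random edge set has \emph{finite energy} if opening or closing a given edge maps events of positive probability to events of positive probability. We use the following four known results.

\begin{description}
\item[(I1) Non-coexistence.] Let $\omega$ be a bond percolation on $\LL$ which is translation invariant, tail trivial and positively associated, and has finite energy. Then either $\omega$ almost surely has no infinite component, or $\omega^*$ almost surely has none. This is Sheffield's theorem \cite{She05}, in the form of \cite[Theorem 1.5]{DRT19}, combined with the uniqueness theorem of Burton and Keane \cite{BK89}.

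\item[(I2) Basic properties] \cite[Chapters 3, 4 and 6]{Gri06}. The measures $\phi_A$ increase stochastically with $A$ and converge, as $A$ exhausts $\LL$, to a measure $\phi$ satisfying the hypotheses of (I1). Under $\phi_A$, given the clusters of some of the faces, the configuration on the set $B$ of remaining faces has law $\phi_B$. By self-duality, if $\eta$ has law $\phi$, then $\eta^*+\e$ has the law of the wired measure, which dominates $\phi$.

\item[(I3) Exponential decay] \cite[Theorem 1.2]{DLM18}. If $q>4$, the $\phi$-probability that a given odd face is connected to distance $m$ is at most $Ce^{-\kappa'm}$, for some $C,\kappa'>0$.

\item[(I4) Crossing estimates] \cite[Theorem 1.1]{DLM18}. Let $q=4$ and $\Ann(u,r)=\{x\in\mathbb R^2:r\le|x-u|<2r\}$. There are $\delta,r_0>0$ such that the following holds for all faces $u$ and all $r\ge r_0$. Under $\phi$, or under $\phi_A$ with $A$ containing all odd faces within distance $3r$ of $u$, and given the edges with midpoints outside $\Ann(u,r)$, this annulus contains an open circuit around $u$ with probability at least $\delta$. The same is true for dual circuits. Also, with $\phi$-probability at least $\delta$, a dual path leads from distance less than $r$ to distance at least $8r$ from $u$.
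\end{description}
Our weights are the critical weights of a rectangular isoradial lattice, so \cite{DLM18} applies, and (I4) is the usual annulus form of its box-crossing property. For $a=b$, (I3) and (I4) are due to \cite{DGHMT21} and \cite{DST17}.

By (I1) and (I2), \emph{all primal clusters are $\phi$-almost surely finite}: if $\eta$ percolated, so would $\eta^*$. The next lemma is a routine consequence of (I4), and is needed only when $a+b=c$.

\begin{lemma}\label{lem:rsw}
Let $q=4$ and let $u$ be a face. There are constants $c_2,C_2>0$ such that:

i) If $A$ contains all odd faces at distance less than $d$ from $u$, then under $\phi_A$ the variable $\ell(u)$ dominates a binomial variable with success probability $\delta^2$ and at least $c_2\log d-C_2$ trials.

ii) If $A$ is the set of odd faces of a domain $\D$, and $u\in\D$ is at distance $d$ from the faces outside $\D$, then $\phi_A[\ell(u)]\le C_2\log(1+d)$.
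\end{lemma}

\begin{proof}
i) Consider in increasing order the radii $r=4^j$ with $r_0\le r<d/6$. Whatever happened at the smaller radii, with probability at least $\delta^2$ there is an open circuit around $u$ in $\Ann(u,r)$ and a dual one in $\Ann(u,2r)$. Different successes give different primal clusters enclosing $u$.

ii) Let $B_r$ be the increasing event that some open circuit surrounds $u$ and meets $\Ann(u,r)$. It fails if there are dual circuits around $u$ in $\Ann(u,r/2)$ and in $\Ann(u,2r)$, joined by a dual path. By (I4) and positive association, $\phi(B_r)\le1-\delta^3$ for $r\ge2r_0$.

Let $Y_r$ be the number of primal clusters containing such a circuit. Reveal the clusters one at a time. By (I2), the unrevealed part is at each stage dominated by $\phi$. Hence $\phi_A(Y_r\ge k)\le(1-\delta^3)^k$ for $r\ge2r_0$, while for smaller $r$ the variable $Y_r$ is bounded deterministically.

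A circuit within $A$ surrounds no face outside $\D$, so if it surrounds $u$ it passes within distance $d$ of $u$. As the clusters enclosing $u$ are alternately primal and dual, $\ell(u)\le2+2\sum_{2^j\le d}Y_{2^j}$. Take expectations.
\end{proof}

\section{The behavior of the height function}

\subsection{Fluctuations}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Let $A,A'$ be as in Corollary~\ref{cor:sandwich}. Under $\nu_A$ and given $\eta$, the height $h(u)$ is a sum of $\ell(u)$ independent signs with the law in \eqref{eq:rule}. The same holds for $h(u-\e)$ under $\nu_{A'}$.

1) Each sign satisfies $\mathbb E[e^{-2\lambda\eps}]=1$, so
\begin{equation}\label{eq:exp}
\nu_A\bigl[e^{-2\lambda h(u)}\bigr]=1=\nu_{A'}\bigl[e^{-2\lambda h(u-\e)}\bigr].
\end{equation}
By \eqref{eq:sandwich}, both $e^{-2\lambda h(u)}$ and $e^{2\lambda(h(u)-1)}$ have expectation at most $1$ under $\HF_\D^{0,1}$. Apply Markov's inequality.

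2) Now the signs are fair. Applying $\rho$ if necessary, we may assume that $u$ is even. Write $x_\pm=\max(\pm x,0)$. From $x^2\le x_-^2+2(x-1)_+^2+2$ and \eqref{eq:sandwich},
\[
\Var h(u)\le\phi_A[\ell(u)]+2\phi_{A'}[\ell(u-\e)]+2,
\]
and Lemma~\ref{lem:rsw} gives the upper bound.

For the lower bound, $h(u-\e)$ is odd and symmetric under $\nu_{A'}$, so \eqref{eq:sandwich} gives $\HF_\D^{0,1}(h(u)\le0)\ge\frac12$. With $\tilde h$ an independent copy of $h$,
\[
\Var h(u)=\mathbb E\bigl[(h(u)-\tilde h(u))_+^2\bigr]\ge\tfrac12\HF_\D^{0,1}\bigl[h(u)_+^2\bigr]\ge\tfrac12\nu_A\bigl[h(u)_+^2\bigr]=\tfrac14\phi_A[\ell(u)].
\]
For large $d$, Lemma~\ref{lem:rsw} finishes the proof. For any $d\ge2$, the four edges around $u$ lie in $E(A)$ and are all open with probability bounded below, so $\phi_A[\ell(u)]$ is bounded below by a positive constant. For $d=1$ there is nothing to prove.
\end{proof}

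\subsection{Gibbs states}

We start with two lemmas valid for all $\lambda\ge0$. An \emph{exhaustion} is an increasing sequence of filled sets whose union contains every odd face. A set of vertices \emph{percolates} if, as a set of edges of $\LL$, it has an infinite component.

\begin{lemma}[Exploration]\label{lem:explore}
Let $\mu$ be a Gibbs state. Let $X$ be a bounded increasing local function such that $\nu_A[X]\to L$ along every exhaustion. If $\{v:H(v)>0\}$ almost surely does not percolate, then $\mu[X]\le L$. If $\{v:H(v)<0\}$ almost surely does not percolate, then $\mu[X]\ge L$.
\end{lemma}

\begin{proof}
We prove the first claim; the second is proved in the same way. Let $A_N$ be the set of odd faces whose component in $\{v:H(v)>0\}$ is contained in $\Lambda_N$. Every other odd face is joined to infinity in $\LL\setminus A_N$, so $A_N$ is filled. By assumption, $(A_N)$ is almost surely an exhaustion.

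The event $\{A_N=A\}$ is determined by the values of $H$ on the edges outside $E(A)$, and it implies $H\le0$ on $\partial A$. By the Gibbs property and Lemma~\ref{lem:compare}, $\mu[X\mid A_N=A]\le\nu_A[X]$ whenever $X$ depends only on $S(A)$. Average over $A$ and let $N\to\infty$, using bounded convergence.
\end{proof}

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
Let $\mu$ be an extremal periodic Gibbs state. Then either $\{v:H(v)>0\}$ does not percolate $\mu$-almost surely, or $\{v:H(v)<0\}$ does not percolate $\tau^{-1}\mu$-almost surely.
\end{lemma}

\begin{proof}
Let $\omega=\{v:H(v)>0\}$. Its dual, translated by $-\e$, is the set of edges where $\tau^{-1}H<0$. So the claim is the conclusion of (I1) for $\omega$. By Corollary~\ref{cor:extremal}, only finite energy remains to be checked.

First, for every face $x$, almost surely
\begin{equation}\label{eq:cone}
h(f)+|f-x|\to\infty\quad\text{as }|f|\to\infty.
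\end{equation}
Indeed, this quantity is nondecreasing along shortest paths from $x$. On each of the four half-axes from $x$ it tends to infinity in probability, by periodicity, and hence almost surely. Any face at distance at least $2r$ from $x$ is reached by a shortest path through one of the four axis points at distance $r$. This proves \eqref{eq:cone}.

Fix an edge $v_0$ with endpoints $x,y$. On faces let $K(f)=1-\min(|f-x|,|f-y|)$. Let $K(v_0)=1$, and at any other vertex $v$ let $K(v)$ be one less than the maximum of $K$ over the four faces at $v$. Then $K$ is an extended height function, and $v_0$ is the only vertex where it is positive. Replacing $H$ by $H\vee K$ therefore replaces $\omega$ by $\omega\cup\{v_0\}$.

By \eqref{eq:cone}, this operation almost surely changes $H$ at finitely many sites only. So on any event of positive probability the changes are, with positive probability, confined to some fixed finite set $S$. Since $\PP_S^H$ charges every extended height function equal to $H$ outside $S$, opening $v_0$ yields an event of positive probability. The same argument applied to the extended height function $1-H(\cdot-\e)$ deals with closing an edge.
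\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gibbs}, part 2]
Along any exhaustion, $\ell(0,0)\to\infty$ in probability by Lemma~\ref{lem:rsw}. The signs being fair, $\nu_A(h(0,0)\ge k)\to\frac12$ for every $k\in\Z$. If $\mu$ were an extremal periodic Gibbs state, the two lemmas would give either $\mu(h(0,0)\ge k)\le\frac12$ for all $k$, or $\tau^{-1}\mu(h(0,0)\ge k)\ge\frac12$ for all $k$. Both are impossible.
\end{proof}

From now on $\lambda>0$. The \emph{hull} of a finite primal cluster is the set of sites it encloses. Two hulls are nested or disjoint, so in a tame configuration each hull lies in a unique maximal one. If an edge or an even face belongs to a hull, so do its endpoints or its neighbors, respectively. The function \eqref{eq:rule} vanishes outside the hulls. Consequently:
\begin{equation}\label{eq:hull}
\begin{array}{l}\text{a path of edges of $\LL$, or of neighboring faces, on which $H\ne0$}\\ \text{stays within one maximal hull.}\end{array}
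\end{equation}

\begin{proposition}\label{prop:nu}
Under $\phi$, the configuration is almost surely tame, and $\phi[\ell(u)]<\infty$ for every face $u$. Let $\nu$ be the law of the function \eqref{eq:rule} when $\eta$ has law $\phi$. Then $\nu_A\to\nu$ along every exhaustion, and $\nu$ is an extremal periodic Gibbs state.
\end{proposition}

\begin{proof}
Each sign has mean $\tanh\lambda$. Taking expectations of $h(u)$ in \eqref{eq:sandwich}, with $\D=\Lambda_N$ containing $u$, gives
\[
\tanh\lambda\cdot\phi_A[\ell(u)]\le1-\tanh\lambda\cdot\phi_{A'}[\ell(u-\e)]\le1.
\]
As a function of $\eta$, the number $\ell(u)$ of finite clusters enclosing $u$ is lower semicontinuous. Letting $N\to\infty$ we get $\phi[\ell(u)]\le\coth\lambda$. All primal clusters are finite under $\phi$, so the configuration is tame.

For the convergence, fix a finite set of sites $B$. By (I2), we can couple $\eta_A\sim\phi_A$ and $\eta\sim\phi$ so that $\eta_A\subset\eta$. Each given edge then has the same state in both with probability tending to one. The hulls of $\eta$ that meet $B$ have a finite union, so with probability tending to one $\eta_A=\eta$ on that union. Since $\eta_A\subset\eta$, the clusters enclosing sites of $B$ are then the same in both configurations. Giving them the same signs makes the heights agree on $B$.

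Thus $\nu_A\to\nu$, and so $\nu$ is a Gibbs state. It is periodic because $\phi$ is translation invariant. By \eqref{eq:hull}, the set $\{v:H(v)\ne0\}$ does not percolate under $\nu$. If $F$ is a tail event with $\nu(F)>0$, then $\nu(\cdot\mid F)$ is a Gibbs state with the same property. The two halves of Lemma~\ref{lem:explore} give $\nu(\cdot\mid F)=\nu$, so $\nu(F)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gibbs}, part 1]
\emph{Classification.} Each $\tau^n\nu$ is an extremal periodic Gibbs state. Conversely, let $\mu$ be such a state. Lemmas~\ref{lem:explore} and~\ref{lem:dichotomy}, applied to $\tau^{-n}\mu$, show that for every $n\in\Z$,
\[
\mu\preceq\tau^n\nu\qquad\text{or}\qquad\mu\succeq\tau^{n+1}\nu.
\]
Under $\tau^n\nu$ the height at the origin tends to $\pm\infty$ in probability as $n\to\pm\infty$. So the first alternative holds for all large $n$ and fails for all very negative $n$. Take the least $n$ for which it holds. The second alternative holds for $n-1$, and therefore $\mu=\tau^n\nu$.

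\medskip\noindent
\emph{Convergence.} As a law of $h$, the measure $\rho\nu$ is an extremal periodic Gibbs state, so $\rho\nu=\tau^n\nu$ for some $n$. Let
\[
s=\nu[h(0,0)+h(1,0)]=\tanh\lambda\cdot\phi[\ell(0,0)+\ell(1,0)].
\]
This is finite, and it is positive because $\ell\ge1$ on odd faces. The same sum has mean $2-s$ under $\rho\nu$ and mean $s+2n$ under $\tau^n\nu$, whence $s=1-n$. Passing to the limit in \eqref{eq:sandwich} gives $\nu\preceq\rho\nu$, whence $s\le1$. Thus $s$ is an integer in $(0,1]$. We conclude that $s=1$, $n=0$ and
\[
\rho\nu=\nu.
\]
Both bounds in \eqref{eq:sandwich} now converge to $\nu$ as the domains increase to the plane, so $\HF_{\D_k}^{0,1}\to\nu$. Since $\tau^n$ maps $\HF_{\D-n\e}^{0,1}$ to $\HF_\D^{n,n+1}$, we obtain $\HF_{\D_k}^{n,n+1}\to\tau^n\nu=:\HF^{n,n+1}$.

\medskip\noindent
\emph{Symmetries and order.} Each of the two maps in the statement sends $\HF_\D^{n,n+1}$ to the measure with the same boundary values on the translated or reflected domain, with $a$ and $b$ exchanged in the case of the reflection. The symmetry claims follow in the limit. The mean of $h(0,0)+h(1,0)$ under $\tau^n\nu$ is $s+2n=2n+1$. Positive association is Corollary~\ref{cor:extremal}. The ordering in $n$ follows from Lemma~\ref{lem:mono} in the limit, and it is strict because the means differ.

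\medskip\noindent
\emph{Exponential tails.} By applying $\tau^{-n}$, it suffices to bound, uniformly in the face $u$, the $\nu$-probability of the following event: a sequence of faces with steps of length at most $2$ and heights outside $\{0,1\}$ leads from $u$ to distance at least $N-1$. Consecutive heights differ by at most $2$, so they are either all at least $2$ or all at most $-1$. Since $\rho\nu=\nu$, it is enough to treat the first case.

Inserting a common neighbor into each step of length $2$ gives a path of neighboring faces on which $h\ge1$. By \eqref{eq:hull}, some primal cluster encloses the whole path. It has diameter $m\ge N-1$ and lies within distance $m$ of $u$. By (I3) and a union bound, this has probability at most
\[
\sum_{m\ge N-1}(2m+1)^2\,Ce^{-\kappa'm},
\]
which proves \eqref{eq:tail}.
\end{proof}

\section{Discussion and open questions}

{\bf Discontinuity.} Proposition~\ref{prop:nu} does not use (I3), and tameness gives an infinite dual cluster. The argument therefore contains a proof of the discontinuity of the phase transition for $q>4$, in the spirit of \cite{RS20}. It also yields the identity $\phi[\ell(0,0)+\ell(1,0)]=\coth\lambda$ for all values of $a/b$.

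\medskip\noindent
{\bf Exponential decay.} When $a+b<c$, the rate in \eqref{eq:tail} is the only point at which we need a quantitative theorem about the random-cluster model.

\begin{question}
Can (I3) be deduced directly from the monotonicity of \eqref{eq:P} and the equality $\rho\nu=\nu$, without Russo--Seymour--Welsh theory?
\end{question}

\end{document}
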